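\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\at}[1]{\langle #1\rangle}

\begin{document}

\title{Weighted Catalan numbers and powers of two:\\ a complete criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exponent of $2$ in the Catalan number $C_n$ is $\de(n+1)-1$, where
$\de$ is the binary digit sum. We find all integer weights $b$ for which
the weighted Catalan numbers $C_n^b$ obey the same formula. They are the
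weights such that $b(0)$ is odd and the $n$th difference $\De^nb(0)$ is
divisible by $2^{\de(n+2)}$ for every $n\ge1$. This contains the theorems
of Postnikov and Sagan and of Gao and Gu, as well as An's criterion for
polynomial weights. It also identifies every counterexample to a
conjecture of Gao and Gu. The proof uses a doubling argument for transfer
matrices. We give a refinement for higher powers of two and a related
criterion for $q$-ary trees.
\end{abstract}

\section{Introduction}

Write $\N=\{0,1,2,\ldots\}$, let $\om(n)$ be the exponent of $2$ in the
integer $n$, and let $\de(n)$ be the number of ones in the binary
expansion of $n\in\N$. The {\it Catalan numbers\/}
$C_n=\binom{2n}{n}/(n+1)$ satisfy
\begin{equation}\label{DS}
\om(C_n)=\de(n+1)-1.
\end{equation}
This follows from work of Kummer~\cite{kum}, and Deutsch and
Sagan~\cite[Theorem 2.1]{ds} explained it by letting a $2$-group act on
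binary trees. Their proof led to the question of how far \eqref{DS}
extends when the objects being counted carry weights. Given a
{\it weight\/} $b:\N\to\Z$, assign $b(h)$ to each up step of a Dyck path
that starts at height $h$. The {\it weighted Catalan number\/} $C_n^b$ is
the sum, over the Dyck paths with $2n$ steps, of the product of these
values. Call $b$ {\it admissible\/} if $\om(C_n^b)=\de(n+1)-1$ for all
$n$.

Admissibility has been studied through the differences
$\De b(h)=b(h+1)-b(h)$. Postnikov and Sagan~\cite{ps} showed that $b$ is
admissible if $b(0)$ is odd and $2^{n+1}\mid\De^nb(h)$ for all $n\ge1$ and
all $h$. Gao and Gu~\cite{gg} lowered the modulus to $2^n$ for $n\ge2$.
Konvalinka~\cite{kon} conjectured a necessary and sufficient condition for
polynomials with integer coefficients, and An~\cite{an} proved it, together
with a generalization. Gao and Gu then conjectured that the modulus
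$2^{n-\de(n)}$ suffices for $n\ge2$, provided $b(0)$ is odd and
$4\mid\De b(0)$. Inagaki and Pramatarova~\cite{ip} have just disproved
this. Other sequences with the same orders as $C_n$ were found by Xin and
Xu~\cite{xx}. In Section~\ref{cat} we settle the question for arbitrary
weights:
\[
b\text{ is admissible}\iff b(0)\text{ is odd and }
2^{\de(n+2)}\mid\De^nb(0)\text{ for all }n\ge1 .
\]
The exponent $\de(n+2)$ is at most $\log_2(n+3)$, whereas the exponents
above grow linearly in $n$. Moreover, the condition is imposed only at
$h=0$. We also determine when two admissible weights give Catalan numbers
that agree to higher precision.

Konvalinka~\cite{kon} and Gao and Gu~\cite{gg} carried the sufficient
conditions over to $q$-ary trees, where $q$ is a prime power.
Section~\ref{fuss} treats this setting. There we characterize the weights
all of whose translates satisfy the corresponding congruence. The
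exponents are again logarithmic.

Section~\ref{misc} applies the main theorem to polynomial weights, to the
conjecture of Gao and Gu, and to weights with values $\pm1$. It closes with
two open problems.

\section{Weighted Catalan numbers}\label{cat}

Let $B(n)$ be the set of positions of the ones in the binary expansion of
$n$, so that $n=\sum_{i\in B(n)}2^i$ and $\de(n)=|B(n)|$. We will often use
that $\de(2n)=\de(n)$ and $\de(m+n)\le\de(m)+\de(n)$. For $m,n\ge2$ write
\[
m\preceq n\quad\text{if}\quad B(m)\subseteq B(n)\ \text{ and }\
\om(\lfloor m/2\rfloor)=\om(\lfloor n/2\rfloor).
\]
Given a sequence $c_2,c_3,\ldots$, consider the weight
\begin{equation}\label{param}
b(h)=1+\sum_{m\preceq h+2}2^{\de(m)}c_m .
\end{equation}
Its first six values are
\begin{gather*}
1+2c_2,\qquad 1+2c_2+4c_3,\qquad 1+2c_4,\qquad 1+2c_4+4c_5,\\
1+2c_2+4c_6,\qquad 1+2c_2+4c_3+4c_6+8c_7 .
\end{gather*}
In general, $b(h)$ equals $2^{\de(h+2)}c_{h+2}$ plus an expression in the
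earlier $c_m$. Throughout the paper $\beta=b-1$, and $E$ denotes the shift
$Ef(h)=f(h+1)$.

Here is our main result.

\begin{thm}\label{main}
For $b:\N\to\Z$ and $N\ge1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\om(C_n^b)=\de(n+1)-1$ for $1\le n\le N$.
\item[(b)] $2^{\de(n+2)}$ divides $\De^n\beta(0)$ for $0\le n<N$.
\item[(c)] There are integers $c_2,\ldots,c_{N+1}$ such that \eqref{param}
holds for $0\le h<N$.
\end{enumerate}
In particular, $b$ is admissible if and only if $b(0)$ is odd and
$2^{\de(n+2)}\mid\De^nb(0)$ for all $n\ge1$.
\end{thm}

Since $\de(3)=2$ and $\de(n+2)\le n$ for $n\ge2$, the theorems of Postnikov
and Sagan and of Gao and Gu are special cases. Formula \eqref{DS} is the
only earlier divisibility result used in the proof. In view of it,
condition (a) says that
\begin{equation}\label{cong}
C_n^b\equiv C_n\pmod{2^{\de(n+1)}}\qquad\text{for }1\le n\le N .
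\end{equation}

We will work with generating functions, and we allow $b$ to take values in
a polynomial ring $\La$ over $\Z$. Put
\[
w=\sum_{n\ge0}C_nx^{n+1},\qquad w_h=\sum_{n\ge0}C_n^{E^hb}x^{n+1},\qquad
\ep_h=w_h-w .
\]
Cutting a path at its first return to the axis gives the usual continued
fraction recursion (see Flajolet~\cite{fla})
\begin{equation}\label{ric}
w_h=x+b(h)\,w_hw_{h+1},\qquad w=x+w^2 .
\end{equation}
Define
\[
R(\La)=\Bigl\{\sum_{m\ge0}a_mx^m\ :\ a_m\in2^{\de(m)}\La\text{ for all }m\Bigr\}.
\]
Then \eqref{cong} holds for every $N$ exactly when $\ep_0\in R(\Z)$.

\begin{lem}\label{ring}
The set $R(\La)$ is a ring, and each of its elements with constant term $1$
is invertible in it. Furthermore, $2^{\de(m)}w^m\in R(\Z)$ for all
$m\in\N$.
\end{lem}

\begin{proof}
Closure under products is the subadditivity of $\de$, and inverses are
given by geometric series. Next suppose that $f=\sum_{m\ge1}a_mx^m$ is in
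$R(\Z)$. Then
\[
\frac{f^2}{2}=\sum_{m}\frac{a_m^2}{2}\,x^{2m}+\sum_{m<m'}a_ma_{m'}x^{m+m'}
\]
is also in $R(\Z)$, because $2\de(m)-1\ge\de(2m)$ for $m\ge1$. By
\eqref{DS} we have $2w\in R(\Z)$. Iterating $f\mapsto f^2/2$ gives
$2w^{2^i}\in R(\Z)$ for all $i$. Now multiply these series over
$i\in B(m)$.
\end{proof}

The recursion \eqref{ric} is fractional linear, so it can be expressed by
matrices. Let
\[
U(a)=\begin{pmatrix}aw&(a-1)w^2\\-a&1-aw\end{pmatrix},\qquad U=U(1),\qquad
A(s,t)=\begin{pmatrix}s+2t&s+2tw\\0&s\end{pmatrix}.
\]
If $s,t\in\La$, then the entries of $A(s,t)$ lie in $R(\La)$. The second
identity below is a form of the classical contraction of a continued
fraction.

\begin{lem}\label{mat}
We have
\begin{gather}
U(b(h))\begin{pmatrix}\ep_{h+1}\\1\end{pmatrix}
=\bigl(1-b(h)w_{h+1}\bigr)\begin{pmatrix}\ep_h\\1\end{pmatrix},\label{step}\\[4pt]
U(1+2s)\,U(1+2s+4t)=U^2\bigl(I+2A(s,t)\bigr).\label{pair}
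\end{gather}
\end{lem}

\begin{proof}
Write $a=b(h)$. By \eqref{ric},
\[
(1-aw_{h+1})\ep_h=x-w+aww_{h+1}=aw\ep_{h+1}+(a-1)w^2 .
\]
This is the first row of \eqref{step}, and the second row is immediate.
Next, for any $a$ and $a'$, multiplying out shows that both $U(a)U(a')$ and
\[
U^2\begin{pmatrix}a'&a-1+(a'-a)w\\0&a\end{pmatrix}
\]
are equal to
\[
\begin{pmatrix}a'w^2&(a-1)w^2+(a'-a)w^3\\-a'&1-(a+a')w+aw^2\end{pmatrix}.
\]
Take $a=1+2s$ and $a'=a+4t$ to get \eqref{pair}.
\end{proof}

Let $\cM_k(\La)$ be the set of matrices $w^{2^k}I+Q$, where $Q$ is a
$2\times2$ matrix over $R(\La)$. The next lemma is the heart of the proof.
It plays the part that exchanging two subtrees plays in~\cite{ds}: the two
halves of a product make contributions that agree modulo $2$, and their sum
supplies a missing factor of $2$.

\begin{lem}\label{double}
Let $P(y)\in\cM_k(\La[y])$, and let $A$ be a $2\times2$ matrix over
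$R(\La)$. Then
\[
P(0)\,(I+2A)\,P(2)\in\cM_{k+1}(\La).
\]
\end{lem}

\begin{proof}
Put $X=w^{2^k}$ and $P(y)=XI+Q(y)$. Set $Q_0=Q(0)$ and $Q_2=Q(2)$. Since
$f(2)-f(0)\in2\La$ for every $f\in\La[y]$, we have $Q_0+Q_2=2Q'$ for some
matrix $Q'$ over $R(\La)$. The product in question is therefore
\[
X^2I+2X\,(Q'+Q_0A+AQ_2)+2X^2A+Q_0(I+2A)Q_2 .
\]
Both $2X$ and $2X^2$ belong to $R(\Z)$ by Lemma~\ref{ring}. So every term
after the first is a matrix over $R(\La)$.
\end{proof}

We can now show that the weights \eqref{param} satisfy (a) and (b), even
when the $c_m$ are indeterminates.

\begin{prop}\label{key}
Let $\La=\Z[c_2,c_3,\ldots]$, and define $b:\N\to\La$ by \eqref{param}.
Then for all $n\ge1$,
\[
C_n^b-C_n\in2^{\de(n+1)}\La\qquad\text{and}\qquad
\De^{n-1}\beta(0)\in2^{\de(n+1)}\La .
\]
\end{prop}

\begin{proof}
Fix $n$, and choose $K$ so that $H=2^{K+1}-2\ge n$. Take new indeterminates
$y_0,\ldots,y_{K-1}$, and let $\La_k=\La[y_k,\ldots,y_{K-1}]$, with
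$\La_K=\La$. For $0\le k<K$ define $s_k,t_k\in\La_{k+1}$ by
\[
s_k=\sum_m c_{2m}\prod_{i\in B(m),\ i>k}y_i,\qquad
t_k=\sum_m c_{2m+1}\prod_{i\in B(m),\ i>k}y_i ,
\]
where both sums run over $1\le m<2^K$ with $\om(m)=k$. For $0\le j<2^K$,
let $f\at j$ denote the result of setting $y_i=2$ for $i\in B(j)$, and
$y_i=0$ for all other $i$, in an expression $f$.

Suppose that $1\le j<2^K$ and $\om(j)=k$. Under this substitution, the
product indexed by $m$ becomes $2^{\de(m)-1}$ if $B(m)\subseteq B(j)$, and
$0$ otherwise. Comparing with \eqref{param}, we obtain
\[
b(2j-2)=1+2s_k\at j,\qquad b(2j-1)=1+2s_k\at j+4t_k\at j .
\]
So \eqref{pair} gives
\begin{equation}\label{Gj}
U(b(2j-2))\,U(b(2j-1))=U^2G_j,\qquad\text{where }G_j=I+2A(s_k,t_k)\at j .
\end{equation}

Define matrices $P_k$ over $\La_k[[x]]$ by $P_0=U^2$ and
\[
P_{k+1}=\bigl(P_k|_{y_k=0}\bigr)\,\bigl(I+2A(s_k,t_k)\bigr)\,
\bigl(P_k|_{y_k=2}\bigr)\qquad(0\le k<K).
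\]
The entries of $U-wI$ are $0$, $0$, $-1$ and $1-2w$, so $U\in\cM_0(\Z)$.
Lemma~\ref{double} with $A=0$ gives $U^2\in\cM_1(\Z)$. Repeated use of the
same lemma then gives $P_k\in\cM_{k+1}(\La_k)$ for all $k\le K$.

We claim that, whenever $0\le j<2^K$ and $2^k\mid j$,
\[
P_k\at j=U^2G_{j+1}\,U^2G_{j+2}\cdots U^2G_{j+2^k-1}\,U^2 .
\]
This is clear for $k=0$. If $2^{k+1}\mid j$, then the three factors of
$P_{k+1}\at j$ are $P_k\at j$, $G_{j+2^k}$ and $P_k\at{j+2^k}$, so the claim
follows by induction. Taking $k=K$ and $j=0$, and using \eqref{Gj}, we find
that
\[
P_K=U(b(0))\,U(b(1))\cdots U(b(H-1))\,U^2\ \in\ \cM_{K+1}(\La).
\]

The number $C_n^b$ involves only $b(0),\ldots,b(n-1)$. So, for this
paragraph only, we may replace $b(h)$ by $1$ for all $h\ge H$. Then
$\ep_{H+2}=0$ and $P_K=U(b(0))\cdots U(b(H+1))$. By \eqref{step}, the second
column of $P_K$ has entries $g\ep_0$ and $g$, where $g$ is a series with
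constant term $1$. Writing $P_K=w^{H+2}I+Q$, we get
\[
Q_{12}=g\ep_0,\qquad Q_{22}\equiv g\pmod{x^{H+2}} .
\]
Hence $\ep_0\equiv Q_{12}/Q_{22}\pmod{x^{H+2}}$, and this quotient is in
$R(\La)$ by Lemma~\ref{ring}. Since $n+1<H+2$, comparing coefficients of
$x^{n+1}$ proves the first assertion.

Return to the original weight. As $n$ was arbitrary, we now know that
$\ep_0\in R(\La)$. Let $\eta_h$ be the part of $\ep_h$ that is homogeneous
of degree one in the $c_m$. Then $\eta_0\in R(\La)$ as well. Each
$\beta(h)$ is a linear form in the $c_m$, and the part of $w_h$ of degree
zero is $w$. Thus the degree one part of \eqref{ric} reads
\[
\eta_h=\beta(h)w^2+w(\eta_h+\eta_{h+1}).
\]
With $u=w/(1-w)$ this becomes $\eta_h=u\bigl(w\beta(h)+\eta_{h+1}\bigr)$.
Iterate, and then apply Newton's formula
$\beta(h)=\sum_r\binom hr\De^r\beta(0)$ together with
$u/(1-u)=w/(1-2w)$. The result is
\begin{equation}\label{lin}
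\eta_0=w\sum_{h\ge0}\beta(h)u^{h+1}
=\sum_{r\ge0}\De^r\beta(0)\,\frac{w^{r+2}}{(1-2w)^{r+1}} .
\end{equation}

We prove $\De^r\beta(0)\in2^{\de(r+2)}\La$ by induction on $r$. If this
holds for all smaller indices, then the terms of the last sum with those
indices lie in $R(\La)$ by Lemma~\ref{ring}. So the sum of the remaining
terms lies in $R(\La)$ too. Its coefficient of $x^{r+2}$ is
$\De^r\beta(0)$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions (a) and (b) involve only $b(0),\ldots,b(N-1)$. So (c) implies
both of them, by Proposition~\ref{key} and \eqref{cong}.

For the converses, observe that exactly one Dyck path with $2n$ steps
reaches height $n$. Therefore
\begin{equation}\label{tri}
\begin{aligned}
C_n^b&=b(0)\cdots b(n-2)\,b(n-1)+\cdots,\\
\De^{n-1}\beta(0)&=b(n-1)+\cdots,
\end{aligned}
\end{equation}
where the omitted terms are polynomials in $b(0),\ldots,b(n-2)$.

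Assume (a) or (b). By induction on $N$, there are integers
$c_2,\ldots,c_N$ such that \eqref{param} holds for $h\le N-2$. (For $N=1$
there is nothing to choose.) Put $c_m=0$ for $m>N$, and let $b'$ be the
weight which \eqref{param} then defines. It has odd values, it agrees with
$b$ for $h\le N-2$, and it satisfies both (a) and (b). Let
$d=b(N-1)-b'(N-1)$. By \eqref{tri}, the difference $C_N^b-C_N^{b'}$ is an
odd multiple of $d$, while $\De^{N-1}b(0)-\De^{N-1}b'(0)=d$. Under either
assumption it follows that $2^{\de(N+1)}\mid d$. Choosing
$c_{N+1}=d/2^{\de(N+1)}$ gives (c).
\end{proof}

Because Proposition~\ref{key} is a statement about polynomials, it also
controls congruences modulo higher powers of two.

\begin{thm}\label{higher}
Let $a$ and $b$ be weights satisfying the conditions of Theorem~\ref{main}
for some $N$, and let $r\in\N$. Then
\[
C_n^a\equiv C_n^b\pmod{2^{\de(n+1)+r}}\qquad\text{for }1\le n\le N
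\]
if and only if
\[
\De^{n-1}a(0)\equiv\De^{n-1}b(0)\pmod{2^{\de(n+1)+r}}\qquad\text{for }1\le n\le N .
\]
\end{thm}

\begin{proof}
By Proposition~\ref{key} and \eqref{tri}, there are integer polynomials
$f_n$ and $g_n$ such that every weight of the form \eqref{param} satisfies
\begin{align*}
(C_n^b-C_n)/2^{\de(n+1)}&=b(0)\cdots b(n-2)\,c_{n+1}+f_n(c_2,\ldots,c_n),\\
\De^{n-1}\beta(0)/2^{\de(n+1)}&=c_{n+1}+g_n(c_2,\ldots,c_n).
\end{align*}
The product $b(0)\cdots b(n-2)$ is an integer polynomial in
$c_2,\ldots,c_n$ that takes only odd values. By induction on $N$, each of
the two systems of congruences is therefore equivalent to the statement
that the parameters $c_2,\ldots,c_{N+1}$ of $a$ agree with those of $b$
modulo $2^r$.
\end{proof}

For example, the weight $b(h)=(2h+1)^2$ counts plane Morse links
(see~\cite{ps}). Here $\De\beta(0)=\De^2\beta(0)=8$, and all other
$\De^n\beta(0)$ vanish. Taking $a=1$ and $r=1$ shows that the odd parts of
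$C_n^b$ and $C_n$ agree modulo $4$.

\section{Weighted Fuss--Catalan numbers}\label{fuss}

Fix a prime power $q=p^k$. In a {\it $q$-ary tree\/} each vertex has $q$
ordered positions, each of which may hold a child. Following
Konvalinka~\cite{kon}, give a vertex the weight $b(h)$ if its path from the
root has $h$ edges that are not in the rightmost position. Let
$C_n^{(q)}(b)$ be the sum, over the trees with $n$ vertices, of the product
of the vertex weights. Splitting a tree at its root shows that the series
$F_h=\sum_nC_n^{(q)}(E^hb)x^n$ satisfy
\begin{equation}\label{qric}
F_h=1+b(h)\,x\,F_hF_{h+1}^{q-1}.
\end{equation}
For $q=2$ we recover $C_n^b$. For $b=1$ we obtain the {\it Fuss--Catalan
numbers\/}
\[
C_n^{(q)}=\frac{(qn)!}{n!\,((q-1)n+1)!},
\]
whose generating function we call $F$.

Let $\om_p$ be the exponent of $p$, and let $\sigma$ be the digit sum in
base $p$. Legendre's formula $(p-1)\om_p(m!)=m-\sigma(m)$ gives
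\[
\xi(n):=\om_p\bigl(C_n^{(q)}\bigr)=\frac{\sigma((q-1)n+1)-1}{p-1}.
\]
Finally, put $n_i=2(q^i-1)/(q-1)$ for $i\in\N$.

\begin{thm}\label{qthm}
For $b:\N\to\Z$, the following are equivalent.
\begin{enumerate}
\item[(a)] $C_n^{(q)}(E^hb)\equiv C_n^{(q)}\pmod{q\,p^{\xi(n)}}$ for all
$n,h\in\N$.
\item[(b)] For all $h\in\N$ we have $b(h)\equiv1\pmod q$, and
$q^{i+1}\mid\De^{n_i-1}b(h)$ for every $i\ge1$.
\end{enumerate}
\end{thm}

So divisibility by $q^2,q^3,q^4,\ldots$ is needed only for the differences
of orders $1$, $2q+1$, $2q^2+2q+1,\ldots$. In particular, (b) is much weaker
than the $q$-ary form of the hypothesis of Gao and Gu, namely that
$b(0)\equiv1\pmod q$, $q^2\mid\De b$, and $q^n\mid\De^nb$ for $n\ge2$. When
$q=2$, the theorem describes the weights all of whose translates are
admissible.

For $n\ge1$, let $\la(n)$ be the largest $i$ with $n_i\le n$. Also let
$z=xF^{q-1}$, so that $z=1-1/F$.

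\begin{lem}\label{qlem}
The following hold for $n\ge1$.
\begin{enumerate}
\item[(1)] $\la(2n+1)\le\la(n)+1$.
\item[(2)] $\xi(n)\le k\la(n)$, with equality if $n$ is one of the $n_i$.
\item[(3)] For $1\le j\le n$, the coefficient of $x^n$ in $Fz^j$ has
$p$-adic order at least $\xi(n)-\xi(j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $i=\la(n)$, so that $n<n_{i+1}$. Then $2n+1<qn_{i+1}+2=n_{i+2}$, which
proves (1).

For (2), first note that every positive multiple of $q-1$ has digit sum at
least $k(p-1)$. Indeed, replacing $aq+r$ by $a+r$, where $0\le r<q$, does
not increase $\sigma$, and repeating this step leads to $q-1$. Now put
$M=(q-1)n+1$ and $M'=(q-1)(n_{i+1}-n)$. Then $M+M'=2q^{i+1}-1$, whose digits
are a one followed by $k(i+1)$ copies of $p-1$. This addition has no
carries, so
\[
\sigma(M)=1+k(i+1)(p-1)-\sigma(M')\le1+ki(p-1).
\]
If $n=n_i$, then $M=2q^i-1$ and equality holds.

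For (3), say that $\sum_m a_my^m\in\Z[[y]]$ has {\it level $d$\/} if
$(p-1)\om_p(a_m)\ge\sigma(m)-d$ for all $m$. Levels add under
multiplication, because $\sigma$ is subadditive. If $f$ has level $1$, then
so does $f^p$. To see this, expand by the multinomial theorem. The terms
$a_m^py^{pm}$ satisfy the bound because $\sigma(pm)=\sigma(m)$. Every other
term is a product of $p$ terms of $f$, which has level $p$, times a
multinomial coefficient divisible by $p$, which lowers the level by $p-1$.
It follows that $f^m$ has level $\sigma(m)$.

The series $v=yF(y^{q-1})$ has level $1$, by the formula for $\xi$. The
coefficient in (3) is that of $y^{(q-1)n+1}$ in $v^{(q-1)j+1}$, and the
bound follows.
\end{proof}

As in the method of Postnikov and Sagan~\cite{ps}, we use classes of
functions that are preserved by the operations in the recursion. Ours are
indexed by a degree. For $n\ge1$ let
\[
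\cF_n=\{f:\N\to\Z\ :\ q^{1+\la(n+r)}\mid\De^rf(h)\text{ for all }r,h\in\N\}.
\]
These additive groups are closed under $E$ and satisfy
$\cF_{n+1}\subseteq\cF_n$. Condition (b) of Theorem~\ref{qthm} says exactly
that $\beta\in\cF_1$.

\begin{lem}\label{closed}
If $f\in\cF_m$ and $g\in\cF_n$, then $\De f$ and $qf$ lie in $\cF_{m+1}$,
and $fg\in\cF_{m+n+1}$.
\end{lem}

\begin{proof}
The statement about $\De f$ is immediate. Lemma~\ref{qlem}(1) and the
monotonicity of $\la$ give
\[
\la(j+1)\le\la(j)+1\qquad\text{and}\qquad\la(j+j'+1)\le\la(j)+\la(j')+1
\]
for $j,j'\ge1$. The first inequality handles $qf$. The second shows that
each term of the product rule
\[
\De^r(fg)=\sum_i\binom ri(\De^if)(E^i\De^{r-i}g)
\]
is divisible by $q^{1+\la(m+n+1+r)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qthm}]
Assume (b). Since $z=x+\cdots$ has integer coefficients, we can write
$F_h=F\cdot(1+\theta(h))$, where $\theta=\sum_{n\ge1}\theta_nz^n$ and
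$\theta_n:\N\to\Z$. Dividing \eqref{qric} by $F$ gives
\[
\theta=z\bigl[(1+\beta)(1+\theta)(1+E\theta)^{q-1}-1\bigr].
\]
Thus $\theta_1=\beta\in\cF_1$. For $n\ge2$, the function $\theta_n$ is
$q\theta_{n-1}+(q-1)\De\theta_{n-1}$ plus a sum of products. Each product
has at least two factors of the form $\theta_j$ or $E\theta_j$ with $j<n$,
and its indices $j$ add up to at least $n-1$. By Lemma~\ref{closed} and
induction, $\theta_n\in\cF_n$ for all $n$. In particular,
$q^{1+\la(j)}\mid\theta_j(h)$. Now
\[
C_n^{(q)}(E^hb)-C_n^{(q)}=\sum_{j=1}^n\theta_j(h)\,[x^n]\,Fz^j .
\]
By Lemma~\ref{qlem}, the $j$th term has $p$-adic order at least
\[
k+k\la(j)+\xi(n)-\xi(j)\ge k+\xi(n).
\]
This proves (a).

Conversely, assume (a). We show by induction on $n\ge1$ that
$q^{1+\la(n)}\mid\De^{n-1}\beta(h)$ for all $h$. The case $n=1$ holds
because $C_1^{(q)}(E^hb)=b(h)$. Let $n\ge2$. If $n$ is not one of the
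$n_i$, then $\la(n)=\la(n-1)$, and we need only apply $\De$ to the previous
case.

Suppose that $n=n_i$. Our assumptions are invariant under translation, so
it is enough to treat $h=0$. Define
\[
b'(h)=1+\sum_{r=0}^{n-2}\De^r\beta(0)\binom hr .
\]
By the induction hypothesis and the monotonicity of $\la$, we have
$b'-1\in\cF_1$. So $b'$ satisfies (a), by the first half of the proof. Also,
$b'$ agrees with $b$ for $h\le n-2$, and
$b(n-1)-b'(n-1)=\De^{n-1}\beta(0)$. The only trees with $n$ vertices whose
weight involves $b(n-1)$ are the $(q-1)^{n-1}$ paths with no edge in the
rightmost position. Hence
\[
C_n^{(q)}(b)-C_n^{(q)}(b')=(q-1)^{n-1}\,b(0)\cdots b(n-2)\,\De^{n-1}\beta(0).
\]
The left side is divisible by $qp^{\xi(n)}$, which equals $q^{1+\la(n)}$ by
Lemma~\ref{qlem}(2). The factors preceding $\De^{n-1}\beta(0)$ on the right
are prime to $p$, so the induction is complete.
\end{proof}

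\section{Further results and problems}\label{misc}

\subsection{Polynomial weights and the conjecture of Gao and Gu}

If the higher differences of $b$ are sufficiently divisible, then only
three of the conditions in Theorem~\ref{main} remain.

\begin{cor}\label{poly}
Suppose that $2^{n-\de(n)}\mid\De^nb(0)$ for all $n\ge2$. Then $b$ is
admissible if and only if $b(0)$ is odd and both $\De b(0)$ and $\De^3b(0)$
are divisible by $4$.
\end{cor}

\begin{proof}
It suffices to show that $\de(n+2)\le n-\de(n)$ for $n=2$ and for $n\ge4$.
The cases $n=2,4,5,6$ are checked directly. For $n\ge7$ we have
\[
\de(n)+\de(n+2)\le2\de(n)+1\le2\log_2(n+1)+1\le n. \qedhere
\]
\end{proof}

Consequently, a weight that satisfies the hypotheses
of~\cite[Conjecture 2.14]{gg} is a counterexample precisely when
$\De^3b(0)\equiv2\pmod4$, and then the first failure occurs at $C_4^b$. The
counterexamples $(4t+1)h^3-h^2+1$ of Inagaki and Pramatarova~\cite{ip} have
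third difference $24t+6$.

If $b$ is a polynomial with integer coefficients, then $n!$ divides
$\De^nb(0)$, and $\om(n!)=n-\de(n)$. So the corollary also recovers the
criterion conjectured by Konvalinka and proved by An. We know An's
thesis~\cite{an} only through secondary accounts such as~\cite{gg,ip}, and
the generalization it contains may overlap with this corollary.

\subsection{Weights with values $\pm1$}

An admissible weight need not be constant modulo $4$, or even $2$-adically
continuous.

\begin{cor}
A weight $b:\N\to\{1,-1\}$ is admissible if and only if $b(h)$ depends only
on $\om(\lfloor h/2\rfloor+1)$.
\end{cor}

\begin{proof}
Let $j=\om(\lfloor h/2\rfloor+1)$. The only $m\preceq h+2$ with $\de(m)=1$
is $m=2^{j+1}$. If $b$ is admissible, then Theorem~\ref{main}(c) gives
$b(h)\equiv1+2c_{2^{j+1}}\pmod4$, and this determines the sign of $b(h)$.
Conversely, every weight of the stated form is obtained from \eqref{param}
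by choosing each $c_{2^{j+1}}$ in $\{0,-1\}$ and setting all other $c_m$
equal to zero.
\end{proof}

There are uncountably many such weights, and only the two constant ones are
covered by the theorems of~\cite{ps,gg}. For instance, let
$\mathbf c=(1,3,4,5,7,\ldots)$ be the sequence of positive integers with
even $\om$. This is the relative of the Thue--Morse sequence that Deutsch
and Sagan~\cite{ds} used to describe the parity of the Motzkin numbers. The
weight that equals $1$ when $\lfloor h/2\rfloor+1\in\mathbf c$, and $-1$
otherwise, is admissible.

\subsection{Two problems}

For $q>2$, Theorem~\ref{qthm} concerns all translates of $b$ at once. We do
not know which weights satisfy its congruence for the single translate
$h=0$. The recursion \eqref{qric} is no longer fractional linear, so the
matrices of Section~\ref{cat} are not available.

Our proof of Theorem~\ref{main} is algebraic. It would be good to have a
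group action, in the spirit of~\cite{ds}, that explains the
parametrization \eqref{param}.

\end{document}
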